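\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\cl}{cl}
\newcommand{\del}{\backslash}
\setenumerate{label=\rm(\roman*)}

\title[A short proof of the detachable pairs theorem]{A short proof of the detachable pairs theorem for $3$-connected matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two elements of a $3$-connected matroid form a \emph{detachable pair} if deleting both, or contracting both, leaves a $3$-connected matroid. Brettell, Semple, and Toft (2024) determined the $3$-connected matroids with at least 13 elements that have no such pair, extending a theorem of Williams for matroids without triangles or triads. We give a much shorter proof of their result. It divides the problem according to the parity of the maximal fans, and compares all removable elements with one fixed fan.
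\end{abstract}

\maketitle

\section{Introduction}

Inductive arguments about $3$-connected matroids usually rest on Tutte's Wheels-and-Whirls Theorem~\cite{tutte} or Seymour's Splitter Theorem~\cite{seymour}. Both remove one element and keep $3$-connectivity. This paper is about the analogue of Tutte's theorem in which two elements are removed in the same way.

A \emph{detachable pair} of a $3$-connected matroid $M$ consists of distinct elements $e$ and $f$ such that $M\del e\del f$ or $M/e/f$ is $3$-connected. Circuits and cocircuits with three elements are \emph{triangles} and \emph{triads}. In their absence, the only large matroids without a detachable pair are the \emph{spikes}, whose ground sets split into pairs, every two of which form a circuit and a cocircuit. This is due to Williams~\cite{williams}; see also \cite[Section~7]{bww}.

\begin{theorem}[Williams 2015]\label{williams}
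A $3$-connected matroid with at least $13$ elements and with no triangle, triad, or detachable pair is a spike.
\end{theorem}

Triangles and triads bring many more exceptions. A list was conjectured in \cite{bww}, and Brettell, Semple, and Toft~\cite{bst} corrected it and proved the following. The families are defined in Section~\ref{families}.

\begin{theorem}[Brettell, Semple, and Toft 2024]\label{main}
Every $3$-connected matroid $M$ with at least $13$ elements satisfies exactly one of the following:
\begin{enumerate}
\item $M$ has a detachable pair;
\item $M$ is a wheel or a whirl;
\item $M$ is an accordion;
\item $M$ is an even-fan-spike, with or without tip and cotip;
\item $M$ or $M^*$ is an even-fan-paddle;
\item $M$ or $M^*$ is a triad-paddle or a hinged triad-paddle;
\item $M$ is a tri-paddle-copaddle;
\item $M$ or $M^*$ is a quasi-triad-paddle with an augmented-fan, co-augmented-fan, quad, or near-quad petal.
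\end{enumerate}
\end{theorem}

The proof in \cite{bst} runs through the lengths and intersections of pairs of fans, in some seventy lemmas. We shorten it by two changes.

First, we divide the problem by parity and work relative to a single fan. Relative to an even fan, each contractible element outside it lies in a ``red'' pair and each deletable element outside it lies in a ``blue'' pair. Orthogonality between these pairs produces the spikes and accordions. Relative to an odd fan that ends in triads, each contractible element outside it lies in a triple that we call its link. Links let us treat fans of lengths three and five together.

Second, we use two classical results that do not appear in \cite{bst}. A theorem of Lemos~\cite{lemos} implies that the contractible elements and the triangles together span $M$. A bound of Oxley~\cite{oxley81} for minimally $3$-connected matroids, recently applied in \cite{geoxley}, implies that $r(M)\ge6$ when there is no detachable pair. Many configurations confine the contractible elements to a flat of rank five, and these two results then dispose of them quickly.

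As in \cite{bst}, we quote Theorem~\ref{williams} for matroids with no triangle or triad. We assume no result of \cite{bst}, but we owe it the list of families and much of the local technique. In particular, Lemmas~\ref{guts}, \ref{fanroom}, \ref{pair}--\ref{fans}, \ref{k3s}, and~\ref{quad} adapt statements and arguments found there, and our use of small $3$-separating sets to confine the removable elements is a form of its ``certificates''. The case of exactly two removable elements goes back to Oxley and Wu~\cite{owfew}.

Section~\ref{families} defines the exceptional matroids, and Sections~\ref{prelims} and~\ref{lemmas} collect the tools. Section~\ref{even} treats matroids with a maximal fan of even length. Section~\ref{odd} treats the others and completes the proof.

\section{Matroids without detachable pairs}\label{families}

Let $M$ be a $3$-connected matroid with ground set $E$. Put
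\[
\lambda(X)=r(X)+r^*(X)-|X|,\qquad \sqcap(X,Y)=r(X)+r(Y)-r(X\cup Y),
\]
and let $\sqcap^*$ be the latter function for $M^*$. A set $X$ is \emph{$3$-separating} if $\lambda(X)\le2$. For disjoint $X$ and $Y$,
\begin{equation}\label{count}
\lambda(X\cup Y)=\lambda(X)+\lambda(Y)-\sqcap(X,Y)-\sqcap^*(X,Y).
\end{equation}

Consider a partition of $E$ into at least three $3$-separating sets, called \emph{petals}, each with at least two elements. It is a \emph{paddle} if $\sqcap=2$ for every two petals, and is \emph{spike-like} if $\sqcap=\sqcap^*=1$ for every two petals. By \eqref{count}, it is enough to check these values as lower bounds. Also by \eqref{count}, every union of petals is then $3$-separating, so these are the anemones of the same names in \cite{flowers}.

A \emph{fan} is a set with an ordering $(e_1,\dots,e_k)$, where $k\ge3$, whose consecutive triples are alternately triangles and triads. We call $e_1$ a \emph{triangle-end} or a \emph{triad-end} according to the type of the first triple, and likewise for $e_k$. When $k=3$, every element is an end. When $k\ge4$, the elements $e_2,\dots,e_{k-1}$ are \emph{inner}; when $k=4$, they may be interchanged. A fan is \emph{maximal} if no other fan contains it. By an \emph{even fan} we always mean a maximal fan of even length. A maximal fan of odd length is a \emph{star} if it has triad-ends, and a \emph{costar} otherwise. A \emph{quad} is a $4$-element circuit that is also a cocircuit.

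The definitions below are those of \cite{bst}, with the fans in them understood to be maximal. Some such convention is needed for the outcomes of Theorem~\ref{main} to be exclusive, since otherwise a wheel would be an even-fan-spike with tip and cotip.

\subsection*{Even-fan-spikes}
Suppose $E$ has a partition into even fans and pairs that is spike-like or consists of two even fans. Order fans from triad-end to triangle-end. Then $M$ is an \emph{even-fan-spike} if every two parts have orderings in which their first two elements together form a circuit and their last two elements together form a cocircuit.

It is an \emph{even-fan-spike with tip $x$ and cotip $y$} if $E$ has a partition $(P_1,\dots,P_m)$, spike-like or with $m=2$, such that each $P_i\cup\{x,y\}$ is an even fan with ends $x$ and $y$.

\subsection*{Even-fan-paddles}
Suppose $M$ has a paddle $(P_1,\dots,P_m)$ and an element $x\in P_m$ such that each $P_i\cup x$ is an even fan with triangle-end $x$, except that $P_m$ may be a pair when $m=3$. Then $M$ is an \emph{even-fan-paddle} if every two of the sets $P_i\cup x$ have orderings that finish with $x$ and whose first two elements together form a circuit.

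\subsection*{Triad-paddles and their relatives}
A \emph{triad-paddle} is a matroid isomorphic to some $M(K_{3,m})$. We call $M$ a \emph{quasi-triad-paddle with petal $Q$} if it has a paddle $(P_1,\dots,P_s,Q)$ such that $M\del Q\cong M(K_{3,s})$, where the $P_i$ are triads of $M$ that correspond to the $s$ vertices of one side. If also $M^*$ is a quasi-triad-paddle with petal $E-Q$, then $M$ is a \emph{tri-paddle-copaddle}.

A triple $(c,f,g)$ of distinct elements is \emph{affixed} to a triad if that triad can be labelled $\{t_1,t_2,t_3\}$ so that $\{c,f,t_1,t_2\}$ and $\{c,g,t_1,t_3\}$ are circuits. The petal $Q$ is
\begin{itemize}
\item an \emph{augmented-fan petal} if it consists of a star $(e_1,\dots,e_5)$ and an element $x$, the set $\{e_1,e_3,e_5,x\}$ is a circuit, and each $P_i\cup x$ is an even fan $(t_1,t_2,t_3,x)$ for which $\{t_1,t_2,e_1,e_2\}$ and $\{t_1,t_3,e_4,e_5\}$ are circuits;
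\item a \emph{co-augmented-fan petal} if it consists of a costar $(e_1,\dots,e_5)$ and an element $c$, the set $\{e_1,e_3,e_5,c\}$ is a cocircuit, and $(c,e_1,e_5)$ is affixed to each $P_i$;
\item a \emph{quad petal} if it is a quad and, for each $c\in Q$ and each $i$, some triple $(c,f,g)$ in $Q$ is affixed to $P_i$;
\item a \emph{near-quad petal} if it is a cocircuit consisting of a triangle and an element $c$ and, for each $i$, some triple $(c,f,g)$ in $Q$ is affixed to $P_i$.
\end{itemize}

Finally, suppose $M$ has a paddle $(P_1,\dots,P_{m-1},P_m\cup x)$ in which each $P_i$ is a triad, $P_m$ is a star, and $x\in\cl(P_m)-P_m$. Then $M$ is a \emph{hinged triad-paddle} if, for each $i<m$, either $M|(P_i\cup P_m)\cong M(K_{2,3})$, or $P_i\cup x$ is an even fan $(c,f,g,x)$ with $(c,f,g)$ affixed to $P_m$.

\subsection*{Accordions}
Let $F=(x,x',\dots,y',y)$ be an even fan with triad-end $y$. A set $H\subseteq E-F$ is a \emph{right-hand end} of $F$ if one of the following holds:
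\begin{itemize}
\item $H\cup y$ is a $3$-element star, and $H\cup\{y,y'\}$ is a circuit;
\item $H\cup y$ is a star $(y,h_2,h_3,h_4,h_5)$, and $\{y,y',h_3,h_5\}$ is a circuit;
\item $H$ is a quad $\{u,v,u',v'\}$, the sets $\{y,u,v\}$ and $\{y,u',v'\}$ are stars, and $\{y,y',u,u'\}$ and $\{y,y',v,v'\}$ are circuits.
\end{itemize}
A \emph{left-hand end} of $F$ is a right-hand end of $F$ in $M^*$. The matroid $M$ is an \emph{accordion} if $E$ is the disjoint union of an even fan, a left-hand end of it, and a right-hand end of it.

\section{Preliminaries}\label{prelims}

We follow Oxley~\cite{oxley} for notation, and often write $e$ for $\{e\}$. A reference to a result includes its dual. \emph{Orthogonality} is the fact that a circuit and a cocircuit never share exactly one element. In this section, $N$ is a $3$-connected matroid with at least eight elements. An element $e$ is \emph{deletable} if $N\del e$ is $3$-connected, \emph{contractible} if $N/e$ is $3$-connected, and \emph{free} if it is in no triangle or triad.

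\subsection*{Connectivity}
By \eqref{count}, adding an element $e$ to a set $X$ changes $\lambda$ by $1$, $0$, or $-1$ according as $e$ lies in neither, one, or both of $\cl(X)$ and $\cl^*(X)$. So fans are $3$-separating. If $X$ and $Y$ are disjoint, then $\sqcap(X,Y)\le\lambda(X)$; in particular, $r(\cl(X)-X)\le\lambda(X)$. A $3$-separating set of $N$ with three elements is a triangle or a triad. Circuit elimination and orthogonality give the following.
\begin{equation}\label{elim}
\parbox{0.85\textwidth}{If $A\cup B$ and $A\cup B'$ are distinct circuits, and the pair $A$ lies in a cocircuit that avoids $B\cup B'$, then $B\cup B'$ is dependent.}
\end{equation}

We quote four classical results. For the first two, see also \cite[Lemmas~8.7.3 and~8.7.7]{oxley}.

\begin{lemma}[Bixby~\cite{bixby}]\label{bixby}
For each element $e$, one of $N\del e$ and $N/e$ has no $2$-separation with at least three elements on each side. In particular, a free element is deletable or contractible.
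\end{lemma}

\begin{lemma}[Tutte~\cite{tutte}]\label{ttl}
If two elements of a triangle of $N$ are not deletable, then each of them is in a triad.
\end{lemma}

\begin{theorem}[Lemos~\cite{lemos}]\label{lemos}
A circuit of $N$ that contains no deletable element meets at least two triads.
\end{theorem}

\begin{theorem}[{Oxley~\cite[(4.7)]{oxley81}}]\label{bound}
If $N$ has no deletable element and $r(N)\le6$, then $|E(N)|\le2r(N)$.
\end{theorem}

\begin{lemma}\label{guts}
Let $X$ be $3$-separating in $N$, and let $e\in E(N)-X$.
\begin{enumerate}
\item If $2\le|X|\le|E(N)|-3$ and $e\in\cl(X)$, then $e\notin\cl^*(X)$ and $e$ is not contractible.
\item If $3\le|X|\le|E(N)|-4$ and $e\in\cl(X)$, then $e$ is in a triad or is deletable.
\item If $3\le|X|\le|E(N)|-5$ and $e\in\cl(X\cup c)$ for some contractible $c\notin X\cup e$, then $e$ is in a triad or is deletable.
\end{enumerate}
\end{lemma}

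\begin{proof}
In (i), we have $\lambda_{N/e}(X)\le1$, and $e\in\cl^*(X)$ would give $\lambda(X\cup e)\le1$. Now suppose $e$ is in no triad, so that $N\del e$ is simple and cosimple. In (ii), Lemma~\ref{bixby} shows that a $2$-separation of $N\del e$ has a side of size two, which is impossible. In (iii), the matroid $N/c\del e$ is $3$-connected by (ii). Hence so is its simple and cosimple coextension $N\del e$, by \cite[Proposition~8.2.7]{oxley}.
\end{proof}

\subsection*{Fans}
The next lemma is standard; see \cite{tutte,owfans}.

\begin{lemma}\label{fanends}
If $N$ is not a wheel or a whirl, then no triad-end of a maximal fan of $N$ is in a triangle.
\end{lemma}

\begin{lemma}\label{fanroom}
Let $F=(e_1,\dots,e_k)$ be a fan of $N$ with $k\ge4$ such that $e_1$ is in no triangle. Then $|E(N)-F|\ge2$. Hence $\lambda(F)=2$ and $e_1\notin\cl(F-e_1)$.
\end{lemma}

\begin{proof}
Let $n=|E(N)|$. If $k\ge n-1$, then the complement of the fan $(e_3,\dots,e_{n-1})$ is a triangle or a triad. But it contains $e_1$, and it meets the triangle $\{e_2,e_3,e_4\}$ in one element. So $k\le n-2$. The rest follows since $F-e_1$ is $3$-separating and $e_1\in\cl^*(F-e_1)$.
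\end{proof}

\section{Connectivity lemmas}\label{lemmas}

From here until the final proof, $M$ is a $3$-connected matroid with $|E|\ge13$ that has no detachable pair and is not a wheel or a whirl. We write $C$ and $D$ for its sets of contractible and deletable elements. No triangle meets $C$, and no triad meets $D$. Two consequences of $|E|\ge13$ will be used without comment:
\begin{itemize}
\item $\lambda(X)\ge2$ whenever $2\le|X|\le11$;
\item a $3$-separating set $X$ with $2\le|X|\le10$ contains $C\cap\cl(X)$ and $D\cap\cl^*(X)$.
\end{itemize}

\begin{lemma}\label{span}
We have $r(M)\ge6$, and every cocircuit that avoids $C$ meets at least two triangles.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{bound} to $M$ if $D=\emptyset$, and otherwise to $M\del d$ for some $d\in D$. The second statement is the dual of Theorem~\ref{lemos}.
\end{proof}

\begin{lemma}\label{pair}
Let $c\in C$, and let $e\ne c$ be in no triangle. Suppose $e\in\cl^*(X)$, where $X\subseteq E-\{c,e\}$ is $3$-separating and $2\le|X|\le|E|-4$. Then there is a $4$-element circuit $\{c,e,u,v\}$ with $u\in X$ and $v\notin X$. In particular, this applies when $X\cup e$ is a triad avoiding $c$.
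\end{lemma}

\begin{proof}
Let $Y=E-(X\cup\{c,e\})$, and work in $M/c$, which has no contractible element. By Lemma~\ref{guts}(i), $e$ is not in the closure of $X$, so it is in the coclosure of $Y$ as well as that of $X$. Then $e$ is in a triangle of $M/c$. This follows from Lemma~\ref{guts}(ii) if $|X|,|Y|\ge3$; otherwise $e$ is in a triad and Lemma~\ref{ttl} applies. The triangle meets both $X$ and $Y$, and together with $c$ it forms a circuit of $M$.
\end{proof}

\begin{lemma}\label{lines}
No two triangles share two elements, and $|\cl(S)-S|\le2$ for every triad $S$.
\end{lemma}

\begin{proof}
Let $X$ be $3$-separating with $3\le|X|\le9$, and let $T$ be a $3$-element subset of $\cl(X)-X$, so that $T$ is a triangle. We first show that
\begin{itemize}
\item[($\dagger$)] $T\subseteq D$ and, if $|X|\le6$, then $\cl^*(X\cup T)$ has at least three elements outside $X\cup T$.
\end{itemize}
A triad meeting $T$ would consist of two elements $a,b$ of $T$ and one of $X$, giving $\lambda(X\cup\{a,b\})\le1$. So $T\subseteq D$ by Lemma~\ref{guts}(ii). Let $|X|\le6$. By Lemma~\ref{pair}, each pair $\{a,b\}$ in $T$ lies in a cocircuit $\{a,b,u,v\}$ with $u\in X$. No cocircuit inside $X\cup T$ meets $T$, as $\lambda(X\cup T)\ge2$. Hence the three elements $v$ lie outside $X\cup T$ and, by cocircuit elimination, are distinct. This proves~($\dagger$).

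Suppose the lemma fails. Then there is a $3$-separating set $L$ that either has four elements and rank two, or consists of a triad $S$ and three more elements of $\cl(S)$. In both cases, there is a $3$-element set $T'\subseteq\cl^*(L)-L$. In the second case, this is~($\dagger$). In the first, $L$ contains no cocircuit, so it meets no triad, and $L\subseteq D$ by Lemma~\ref{guts}(ii). By Lemma~\ref{pair}, each pair in $L$ is in a cocircuit consisting of three elements of $L$ and one other element. At least three such cocircuits are needed, and their other elements are distinct by elimination.

Applying the dual of ($\dagger$) to $L$ and $T'$, and then ($\dagger$) with $X=L\cup T'$, we find an element $d\in D-L$. Let $T$ be a triangle in $L$, with $T=L-S$ in the second case. By Lemma~\ref{pair}, some $4$-element cocircuit contains $d$ and two elements of $T$. By orthogonality, its fourth element is in $L$. So $d\in\cl^*(L)$, a contradiction.
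\end{proof}

\begin{lemma}\label{fans}
Let $F=(a_1,\dots,a_k)$ be a maximal fan.
\begin{enumerate}
\item If $k\ge4$, then each triad-end of $F$ is in $C$. Every star has at least two elements in $C$.
\item A triangle that is not a consecutive triple of $F$ meets $F$ only in triangle-ends. Hence distinct maximal fans meet only in ends.
\item If $F$ is a star, then either $k=3$, or $k=5$ and there is a circuit $\{a_1,a_3,a_5,z\}$ with $z\notin F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Lemmas~\ref{ttl} and~\ref{fanends}. For (ii), suppose such a triangle $T$ contains an inner element of $F$. Then it contains two elements of a triad $S=\{a_i,a_{i+1},a_{i+2}\}$, and both are inner. They lie in no common triangle of $F$, by Lemma~\ref{lines}, so they are $a_i$ and $a_{i+2}$. But then $a_{i-1}$, $a_{i+3}$, and the third element of $T$ are distinct members of $\cl(S)-S$, contrary to the same lemma.

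For (iii), let $k\ge5$. Lemma~\ref{pair} gives a circuit $\{a_1,a_k,u,z\}$ with $u\in\{a_{k-2},a_{k-1}\}$. By Lemma~\ref{fanroom}, $z\notin F$. Orthogonality with $\{a_1,a_2,a_3\}$ now gives $u=a_3$ and $k=5$.
\end{proof}

Thus every element is free or lies in an even fan, a star, or a costar. We use parts (i) and (ii) freely.

\subsection*{Links}
A cocircuit \emph{crosses} a star $F$ if it has at most four elements and meets both $F$ and $E-F$. A circuit crossing a costar is defined dually.

\begin{lemma}\label{link}
Let $F$ be a star, and let $c\in C-F$. Then there are distinct $f,g\notin F$ and an ordering $(a_1,\dots,a_k)$ of $F$ such that $\{c,f,a_1,a_2\}$ and $\{c,g,a_{k-1},a_k\}$ are circuits. Moreover,
\begin{enumerate}
\item each of $f$ and $g$ is in a triad or in $D$;
\item a cocircuit avoiding $F$ contains all or none of $c,f,g$; and
\item a cocircuit $K^*$ crossing $F$ meets $\{c,f,g\}$. Hence $C\subseteq\cl(F\cup K^*)$.
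\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{pair} to $c$ and each end of $F$. As $c\notin\cl(F)$, each circuit obtained has exactly two elements in $F$. If $k=3$, these pairs cover $F$, so two of them differ. If $k=5$, they are $\{a_1,a_2\}$ and $\{a_4,a_5\}$ by orthogonality. The set $\{a_1,a_2,a_{k-1},a_k\}$ is independent, by Lemma~\ref{fanroom} when $k=5$. So $f\ne g$, since otherwise eliminating $f$ gives $c\in\cl(F)$.

Part (i) is Lemma~\ref{guts}(iii), and (ii) is orthogonality. In (iii), $K^*\cap F$ has at most three elements and is not a triad. If $k=5$, it does not meet $\{a_2,a_3,a_4\}$ in exactly one element. So it meets $\{a_1,a_2\}$ or $\{a_{k-1},a_k\}$ in exactly one element, and orthogonality applies.
\end{proof}

We call $\{c,f,g\}$ a \emph{link} of $c$ on $F$, and note that $\sqcap(F,\{c,f,g\})=2$. By (ii), a triad that contains $c$ and avoids $F$ is the link of $c$. The dual notion is a \emph{colink} on a costar.

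\begin{lemma}\label{five}
If $M$ has a $5$-element star, then it has no other star.
\end{lemma}

\begin{proof}
Let $(b_1,\dots,b_5)$ and $F$ be distinct stars. If $b_1\notin F$, then $\{b_1,b_2,b_3\}$ is a link on $F$, so $X=F\cup\{b_1,b_2,b_3\}$ is $3$-separating. By Lemma~\ref{link}(ii), the triad $\{b_3,b_4,b_5\}$ meets $F$, so $b_5\in F$. Then $\lambda(X\cup b_4)\le1$, a contradiction. Hence $b_1\in F$ and, likewise, $b_5\in F$.

If $|F|=3$, then $F\subseteq\cl^*(\{b_2,b_3,b_4\})$, contrary to Lemma~\ref{lines}. If $|F|=5$, then the element $z$ that Lemma~\ref{fans}(iii) gives for $F$ is $b_3$, by orthogonality. So $\lambda(F\cup\{b_2,b_3,b_4\})\le1$, a contradiction.
\end{proof}

\begin{lemma}\label{k3s}
Let $P_1,\dots,P_s$ be disjoint triads with union $P$, where $s\ge2$, and let $Q=E-P$.
\begin{enumerate}
\item Suppose each pair in $P_1$ forms a circuit with a pair in each other $P_i$. Then $M|P\cong M(K_{3,s})$. The hypothesis holds if all the $P_i$ are stars.
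\item Suppose $r(P)\le s+2$. Then $P$ is $3$-separating. If $|Q|\ge2$, then $(P_1,\dots,P_s,Q)$ is a paddle. If $P$ spans $M$, then $Q\subseteq\cl(P_i)$ for each $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{elim}, a pair in one of the triads forms a circuit with at most one pair in another. For stars, the links on $P_1$ of two contractible elements of $P_i$ match all three pairs in $P_i$ with pairs in $P_1$. So the hypothesis of (i) holds for stars.

Under that hypothesis, label each triad by $1,2,3$ so that matched pairs have the same labels. By \eqref{elim}, any two equally labelled pairs form a circuit. Let $X\subseteq P$ meet $p$ of the triads and contain pairs with $q$ different labellings. Then $r(X)=p+\min\{2,q\}$. To see this when $q\ge2$, start with a whole triad in $X$, or with two differently labelled pairs, which span their two triads. When $q=1$, start with one pair. Each further triad that $X$ meets adds exactly one to the rank. The same formula holds in $M(K_{3,s})$, which proves (i).

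In (ii), $r^*(P)\le2s$, so $\lambda(P)\le2$. Removing a triad from a set lowers its rank, so $r(P_i\cup P_j)\le4$ and $r(P_i\cup Q)\le r(M)-s+1$. If $|Q|\ge2$, then $r(Q)\ge r(M)-s$, so $\sqcap(P_i,Q)\ge2$. If $P$ spans $M$, then $r(P_i\cup Q)\le3$.
\end{proof}

The first case of the next lemma is due to Whittle~\cite{whittle}.

\begin{lemma}\label{quad}
Let $K^*$ be a $4$-element cocircuit, and let $h\in K^*$ be in no triangle. If $K^*$ is a quad, or $K^*-h$ is a link on a star $F$ avoiding $h$, then $h\in C$.
\end{lemma}

\begin{proof}
Otherwise $M/h$ has a $2$-separation $(A,B)$. As $M/h$ is simple and cosimple, all its $2$-separations have at least three elements on each side. So we may repeatedly move into $A$ elements of its closure or coclosure in $M/h$. We may therefore assume that $A$ is closed in $M/h$, and that it contains two elements of $K^*-h$ in the first case, and contains $F$ in the second. Then $K^*-h$ lies on one side. But $h$ is in the closure in $M$ of the other side, contrary to orthogonality.
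\end{proof}

\section{Even fans}\label{even}

In this section we prove the following.

\begin{theorem}\label{eventhm}
If $M$ has an even fan, then one of {\rm(iii)--(viii)} of Theorem~\ref{main} holds.
\end{theorem}

Let $F=(x,x',\dots,y',y)$ be an even fan with triangle-end $x$ and triad-end $y$. Let $T^*$ be its last triad, and let $R=E-F$. For an even fan $F_i$, we add the subscript $i$ to this notation. A pair $A\subseteq R$ is \emph{red} if $A\cup\{y,y'\}$ is a circuit, and \emph{blue} if $A\cup\{x,x'\}$ is a cocircuit. When $|F|=4$, we allow either ordering of $F$ for now. Duality interchanges the colours.

\begin{lemma}\label{red}
The following hold.
\begin{enumerate}
\item Each $c\in C\cap R$ is in a red pair. The other element of any such pair, called a \emph{mate} of $c$, is in a triad or in $D$.
\item Let $S$ be a triad not contained in $F$. Either $S\subseteq R$, and $S$ contains each red pair that it meets; or $S\cap F=\{y\}$, and $S$ meets every red pair. In the second case, $C\subseteq\cl(F\cup S)$.
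\item Suppose $A\cup\{y,y'\}$ is a circuit for some pair $A\subseteq R$. Then, for $Z\subseteq R$,
\[r(Z\cup\{x,y,y'\})\le r(F\cup Z)-r(F)+3.\]
In particular, $\{e,x,y,y'\}$ is a circuit for each $e\in\cl(F)-F$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), we have $|R|\ge3$, since if $|R|=2$ then $R\cup x$ is $3$-separating and so is a triangle. Hence $c\notin\cl(F)$. Now apply Lemma~\ref{pair} to $c$ and $y\in T^*$, using orthogonality with the next triad if $|F|\ge6$. The statement about mates is Lemma~\ref{guts}(iii) with $X=T^*$. Part (ii) follows from (i) and orthogonality.

For (iii), Lemma~\ref{fanroom} gives $x\notin\cl^*(F-x)$, so $x\in\cl(R)$. Thus $r(R\cup\{x,y,y'\})\le r(R)+1=r(M)-r(F)+3$. Apply submodularity to this set and $F\cup Z$. Finally, $\{e,x,y,y'\}$ contains no triangle, since $y$ is in none and $T^*$ is a triad.
\end{proof}

\begin{lemma}\label{onlyx}
If $x$ lies in a second even fan, then $D=\{x\}$. If some star $S$ avoids $F$, then $D=\{x\}$, $|F|=4$, the triad $T^*$ is the link of $y$ on $S$, and $x\in\cl(S)$.
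\end{lemma}

\begin{proof}
Let $F_2$ be a second even fan containing $x$, and suppose $d\in D-x$. Then $d$ is in a blue pair so, by orthogonality, $\{d,x,x',x_2'\}$ is a cocircuit for suitable orderings. Hence $X=(y,\dots,x',x,x_2',\dots,y_2)$ is a fan of $M\del d$, where we omit the last term if $y_2=y$. If $y_2=y$, then $y_2'$ is in both the closure and the coclosure of $X-y_2'$. If $y_2\ne y$, then $y_2$ is in a red pair inside $T_2^*$, so $y\in\cl(X-y)$. Both contradict Lemma~\ref{fanroom} for $M\del d$.

Now let $S$ be a star avoiding $F$. Then $T^*$ is the link of $y$ on $S$. By Lemma~\ref{link}(ii), no other triad in $F$ meets $T^*$, so $|F|=4$. Thus $r(S\cup F)=r(S)+1$, and removing $T^*$ shows that $x\in\cl(S)$. So every blue pair meets $S$. Hence $D$ lies in the coclosure of $F\cup S$, which is $3$-separating and has at most nine elements. Thus $D=\{x\}$.
\end{proof}

A set $H\subseteq R$ is a \emph{cap at $y$} if $H\cup y$ is
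\begin{enumerate}[label=\rm(\alph*)]
\item a star $\{y,u,v\}$ such that $\{u,v\}$ is red,
\item a star $(y,h_2,h_3,h_4,h_5)$, or
\item the union of two stars $\{y,u,v\}$ and $\{y,u',v'\}$.
\end{enumerate}
Caps at $x$ are defined dually.

\begin{lemma}\label{caps}
The following hold.
\begin{enumerate}
\item If $H$ is a cap at $y$, then $F\cup H$ and $(F-x)\cup H$ are $3$-separating. If also $|F|\ge6$, then $H$ is a right-hand end of $F$ and $|R-H|\ge2$.
\item Suppose that $F$ is the only even fan, that $|F|\ge6$, that $C\ne\{y\}$, and that no element of $C\cap R$ has a mate in $D$. Then there is a cap at $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) and (c), we may assume $u\in C$. In (b), the red pair containing $h_5$ is $\{h_3,h_5\}$, by Lemma~\ref{red}(ii). In (c), consider the two circuits of a link of $u$ on $\{y,u',v'\}$. By orthogonality, each of them is $H$ or shows that one of $\{u,u'\}$ and $\{u,v'\}$ is red. So, in every case, adding $H$ to $F$ or to $F-x$ raises each of the rank and corank by at most $|H|/2$. This proves the first statement.

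Let $|F|\ge6$. By \eqref{elim}, two red pairs with one common element form a triangle. In (c), we may therefore assume that $\{u,u'\}$ is red and $H$ is a circuit. By elimination and Lemma~\ref{lines}, $H$ is also a cocircuit. So $v\in C$ by Lemma~\ref{quad}. Its mate lies in $\{u',v'\}$ and is not $u'$, so $\{v,v'\}$ is red. Thus $H$ is a right-hand end in all three cases. Moreover, the ordering of $F$ extends to a fan ordering by $(v)$ in $M/u$, by $(h_3,h_2,h_4)$ in $M/h_5$, or by $(u',v',v)$ in $M/u$, respectively. As $x$ is in no triad, Lemma~\ref{fanroom} gives $|R-H|\ge2$.

In (ii), every mate lies in a star, so there is a star. All stars contain $y$, by Lemma~\ref{onlyx}. If (b) does not occur, take a star $\{y,u,v\}$ with $u\in C$. A mate of $u$ is $v$ or lies in a second star.
\end{proof}

\subsection*{One deletable element}

\begin{lemma}\label{oned}
If $D=\{x\}$, then $M$ is an even-fan-spike with tip and cotip, an even-fan-paddle, a hinged triad-paddle, or a quasi-triad-paddle with an augmented-fan petal.
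\end{lemma}

\begin{proof}
There is no costar, and every free element is in $C$. The even fans $F=F_1,F_2,\dots,F_m$ all have triangle-end $x$. If two have the same triad-end, then $|C|=1$ by Lemma~\ref{onlyx}. In that case, there is no star or free element, and every $F_i$ has ends $x$ and $y$. The sets $F_1$ and $F_i-\{x,y\}$, for $i\ge2$, partition $E$, and each has $x$ in its closure and $y$ in its coclosure. So $M$ is an even-fan-spike with tip and cotip.

Assume then that the $y_i$ are distinct. For $i\ne j$, Lemma~\ref{red} shows that $\{y_i,y_i',y_j,y_j'\}$ is a circuit for suitable orderings. By Lemma~\ref{fanroom} and submodularity, $(F_i\cup F_j)-\{y_i,y_j\}$ has rank at most $r(F_i)+r(F_j)-3$. Restoring $y_i$ and $y_j$ adds at most one. Since $\lambda(F_i-x)=2$, we conclude that
\begin{equation}\label{twofans}
\sqcap(F_i-x,F_j-x)=2\quad\text{and}\quad r((F_i\cup F_j)-\{y_i,y_j\})<r(F_i\cup F_j).
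\end{equation}
In particular, $F_i\cup F_j$ and $(F_i\cup F_j)-x$ are $3$-separating, and $E\ne F_i\cup F_j$. By Lemma~\ref{red}, a mate of a free element lies in a star containing $y$, and lies in no triad avoiding $y$.

\smallskip\noindent\emph{Case 1: no star contains any $y_i$.}
There are no free elements. If there is no star, then $E=F_1\cup\dots\cup F_m$, so $m\ge3$ and $M$ is an even-fan-paddle. Let $S$ be any star. By Lemma~\ref{onlyx}, each $F_i$ has length four, each $T_i^*$ is the link of $y_i$ on $S$, and $x\in\cl(S)$. A triad crossing $S$ would meet $T^*$, so the stars are pairwise disjoint.

If all stars are triads, then $E-x$ is partitioned into $S$ and triads that are links on $S$. So $M$ is a hinged triad-paddle, by Lemma~\ref{k3s} with $Q=S\cup x$. Otherwise $|S|=5$ and $S$ is the only star. The element $z$ of Lemma~\ref{fans}(iii) is in no $T_i^*$, by orthogonality, so $z=x$. Each pair in $T_1^*$ forms a circuit with a pair in each other $T_i^*$: for two of the pairs use the links and \eqref{elim}, and for the third eliminate $x$ from two triangles. By Lemma~\ref{k3s}, $M$ is a quasi-triad-paddle with augmented-fan petal $S\cup x$.

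\smallskip In the remaining cases, we may assume that a star $S$ contains $y$.

\smallskip\noindent\emph{Case 2: $m\ge2$.}
By orthogonality, a triad of a star contains all the $y_i$ or none of them. So $S=\{y_1,y_2,w\}$, and either $m=2$, or $m=3$ and $w=y_3$. Let $X=F_1\cup F_2$. By Lemmas~\ref{lines} and~\ref{five}, any other star $S'$ is a triad avoiding $X$. Then $|X|=7$ and $T^*$ is a link on $S'$, by Lemma~\ref{onlyx}. So $w\in S'$ by Lemma~\ref{link}(ii), and $\lambda(X\cup S')\le1$. Hence $S$ is the only star.

A free element $c$ has mate $w$, so it is in the closure of the $3$-separating set $X\cup w$. Thus $|E-X|\le3$ by Lemma~\ref{guts}(i). But then $E-X$ or $(E-X)\cup x$ is a triangle or triad containing $c$. So there are no free elements. If $m=3$, then $E=F_1\cup F_2\cup F_3$ and $M$ is an even-fan-paddle. If $m=2$, then $E=X\cup w$ and $r(M)=r(F_1)+r(F_2)-2$. As $\lambda(F_2-x)=2$, we get $w\in\cl(F_1)$, and likewise $w\in\cl(F_2)$. By Lemma~\ref{red}(iii), $M$ is an even-fan-paddle with petals $F_1-x$, $F_2-x$, and $\{w,x\}$.

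\smallskip\noindent\emph{Case 3: $m=1$.}
By Lemma~\ref{five}, at most one triangle is not contained in $F$. So $F\cup C$ spans $M$, by Lemma~\ref{span}. By Lemma~\ref{red}(ii), $6\le r(M)\le r(F)+2$, so $|F|\ge6$. By Lemma~\ref{caps}, there is a cap $H$ at $y$. The set $(F-x)\cup H$ is spanning and $3$-separating, so its complement has rank two. This complement has at least three elements, so $x$ is in a triangle not contained in $F$. That is impossible, as there is no costar and no other even fan.
\end{proof}

\subsection*{Two deletable and two contractible elements}
In this subsection, we assume that $|C|,|D|\ge2$ and that $F$ is a longest even fan. By Lemma~\ref{onlyx}, the even fans $F=F_1,\dots,F_m$ are pairwise disjoint, every star contains $y$, and every costar contains $x$. For $i\ge2$, the fan $F_i$ contains a red pair through $y_i$ and a blue pair through $x_i$, so $F\cup F_i$ is $3$-separating.

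\begin{lemma}\label{twocaps}
If $m=1$, and there are caps $G$ at $x$ and $H$ at $y$, then $E=G\cup F\cup H$.
\end{lemma}

\begin{proof}
Suppose $e$ is another element. By Lemmas~\ref{red}(ii), \ref{caps}(i), and~\ref{guts}(i), we have $C\subseteq F\cup H$, and dually $D\subseteq F\cup G$. So $e$ is not free and, by duality, we may assume that it lies in a star. By Lemma~\ref{five}, all stars are triads. The star containing $e$ is then $\{y,e,c\}$ for some $c\in C\cap H$. Now $\{y,c\}$ is in two triads, contrary to Lemma~\ref{lines}.
\end{proof}

The next two lemmas remove the ambiguity in the ordering of a $4$-element fan.

\begin{lemma}\label{nostars}
If $|F|=4$, then there is no star or costar.
\end{lemma}

\begin{proof}
By duality, suppose there is a star, and let $S$ be its triad containing $y$. First let $m=1$. The flat $\cl(F\cup S)$ has rank at most five, and contains $C$ and the star. By Lemma~\ref{span}, some cocircuit avoids this flat and meets two triangles. These lie in costars, so there is a cap at $x$ of type (b) or (c). Dually, there is a cap at $y$. Then $|E|\le12$ by Lemma~\ref{twocaps}, a contradiction.

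Now let $m\ge2$, and put $X=F_1\cup F_2$. By Lemma~\ref{red}(ii), $S$ contains every $y_i$. So $m\le3$, and $S$ is the only star. The set $X\cup S$ is $3$-separating and has nine elements, so it contains $C$. Dually, there is at most one costar $S'$; it is a triangle containing every $x_i$, and $D\subseteq X\cup S'$. The maximal fans thus cover at most twelve elements, so there is a free element $d$. It is not in $C$, so $d\in D$ and there is no costar. By Lemma~\ref{red}, $d$ forms a blue pair with an element of $C$. Hence $d\in\cl^*(X\cup S)$, a contradiction.
\end{proof}

\begin{lemma}\label{ordering}
There is a single ordering of $F$ for which each element of $C\cap R$ is in a red pair and each element of $D\cap R$ is in a blue pair.
\end{lemma}

\begin{proof}
We may assume $F=\{x,e_1,e_2,y\}$. By Lemma~\ref{nostars}, each element of $R$ is free or in some $F_j$. A red pair $A$ has \emph{index} $i$ if $A\cup\{y,e_i\}$ is a circuit, and a blue pair $B$ has \emph{index} $i$ if $B\cup\{x,e_i\}$ is a cocircuit. By orthogonality, if $A$ and $B$ have the same index, then they meet; and if $|A\cap B|=1$, then they have the same index.

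Call a red pair \emph{active} if it meets $C$, and a blue pair \emph{active} if it meets $D$. Both kinds exist, so it suffices to show that active pairs of different colours have different indices. Since $F\cup F_j$ is $3$-separating, Lemma~\ref{red}(ii) shows that an active pair lies in some $F_j$ or consists of free elements.

An \emph{$i$-block} is a set $P\subseteq R$, either an even fan or a set of at most four free elements, such that $F\cup P$ is $3$-separating and $P$ contains a red and a blue pair of index $i$. It meets every red or blue pair of index $i$.

We claim that an active red pair $A$ and an active blue pair $B$ of the same index $i$ lie in an $i$-block. This is clear if $A=B$ or if they lie in some $F_j$. Otherwise, $A=\{p,q\}$ and $B=\{p,s\}$ consist of free elements and, by duality, we may assume $p\in C$. Using Lemma~\ref{red}(i) repeatedly, we find that $q\in D$, that there is a blue pair $\{q,t\}$ with $t\in C$ free, and that there is a red pair $\{t,t'\}$. Let $P=\{p,q,s,t\}$. If $t\in B$, then adding the three elements of $P$ to $F$ raises the rank by at most two and the corank by at most one. If $t\notin B$, then $\{q,t\}$ has index $i$. So either $t'=q$, or $\{t,t'\}$ has index $i$ and meets $B$. Thus $t'\in P$, and adding $P$ to $F$ raises each of the rank and corank by at most two. This proves the claim.

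Next, if $U$ is a union of blocks and $e\in R-U$, then there are active pairs of both colours avoiding $U$. If $e\in F_j$, take those in $F_j$. If $e$ is free, say $e\in C$, then a mate $d$ of $e$ avoids $U$, since $e\notin\cl(F\cup P)$ for each block $P\subseteq U$. Then $d\in D$, and a blue pair containing $d$ avoids $U$ for the dual reason.

Suppose there is a block $P$. Taking $U=P$ gives active pairs of both colours with the other index, and so a block $P'$ of that index. As $|R|\ge9$, we may now take $U=P\cup P'$, which gives a red pair with neither index. So there is no block, and the lemma follows from the claim.
\end{proof}

\begin{lemma}\label{spikeacc}
The matroid $M$ is an even-fan-spike or an accordion.
\end{lemma}

\begin{proof}
Let the colours refer to the ordering in Lemma~\ref{ordering}. By orthogonality, a red pair and a blue pair are now equal or disjoint. So a pair $\{c,d\}\subseteq R$ with $c\in C$ and $d\in D$ is red if and only if it is blue; if it is both, we call it a \emph{leg}. The fans $F_2,\dots,F_m$ are also \emph{legs}, and each can be ordered so that $\{y_i,y_i'\}$ is red and $\{x_i,x_i'\}$ is blue. A $2$-element leg lies in no triangle or triad, so it meets no $F_i$, by Lemma~\ref{red}(ii). Hence the legs are pairwise disjoint.

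Suppose there is no leg. Then a mate of an element of $C\cap R$ lies in a star, so $|F|\ge6$ by Lemma~\ref{nostars}. By Lemmas~\ref{caps} and~\ref{twocaps}, $M$ is an accordion.

Now suppose there is a leg. The union of the red pairs of two legs is dependent, by \eqref{elim}. It contains no triangle, since each of the pairs lies in a cocircuit avoiding the other. So it is a circuit and, dually, the union of the blue pairs is a cocircuit. By \eqref{count}, every union of legs, with or without $F$, is $3$-separating. Let $U$ be the union of $F$ and all the legs, and let $Z=E-U$. If $Z=\emptyset$, then $M$ is an even-fan-spike; note that $R$ is not a $2$-element leg, as $R\cup x$ would be a triangle.

Suppose $|Z|\in\{1,2\}$. By Lemma~\ref{red}(iii) and orthogonality, an element of $\cl(F)-F$ lies in every blue pair. So $Z$ avoids $\cl(F)$ and, dually, $\cl^*(F)$. As $F\cup Z$ is $3$-separating, it follows that $|Z|=2$ and $r(F\cup Z)=r(F)+1$. Thus $r(Z\cup\{x,y,y'\})\le4$. The cocircuit given by the blue pair of a leg meets this set only in $x$, so $Z\cup\{y,y'\}$ is dependent. It contains no triangle, so $Z$ is red. Dually, $Z$ is blue. As above, $M$ is an even-fan-spike, with $Z$ as one more petal.

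Finally, suppose $|Z|\ge3$. The triad through $y$ in any star meets the red pair of a leg. Inner elements of stars lie in no leg, so every star is a triad with two elements in $U$. The same holds dually for costars. Thus $Z$ is not a triangle or triad, and so $|Z|\ge4$. If $c\in C\cap Z$, then $c\notin\cl(U)$, so a mate $c'$ of $c$ is in $Z$. As $\{c,c'\}$ is not a leg, $c'$ is in a star. So $U\cup c'$ is $3$-separating and spans $c$, contrary to Lemma~\ref{guts}(i). Hence $Z$ avoids $C$ and, dually, $D$. Up to duality, some $e\in Z$ is therefore in a star. But then $e\in\cl^*(U)$, so $e\in C$ by Lemma~\ref{guts}(ii), a contradiction.
\end{proof}

\subsection*{Putting it together}
\begin{proof}[Proof of Theorem~\ref{eventhm}]
Both $C$ and $D$ are non-empty. If one of them has a single element, apply Lemma~\ref{oned} to $M$ or $M^*$. Otherwise, apply Lemma~\ref{spikeacc}.
\end{proof}

\section{No even fans}\label{odd}

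We now assume that $M$ has no even fan, and prove the following.

\begin{theorem}\label{oddthm}
If $M$ has a triangle or a triad, but no even fan, then one of {\rm(vi)--(viii)} of Theorem~\ref{main} holds.
\end{theorem}

Every element is now free or lies in a star or costar, and no star meets a costar.

\subsection*{Stars are disjoint}

\begin{lemma}\label{small}
There is no $3$-separating set $X$ with $3\le|X|\le10$ that contains all $5$-element stars and costars and satisfies $C\subseteq\cl(X)$ and $D\subseteq\cl^*(X)$.
\end{lemma}

\begin{proof}
Such a set contains $C\cup D$. So each element $e$ of $E-X$ is in a $3$-element star or costar whose other elements are in $X$. In particular, $E-X$ is not a triangle or triad, so $|E-X|\ge4$. Then $e\in C\cup D$ by Lemma~\ref{guts}(ii), a contradiction.
\end{proof}

\begin{lemma}\label{incostar}
Let $\{c,f,g\}$ be a link of $c$ on a star $F$. If $f$ is in no triad, then $f$ belongs to every costar.
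\end{lemma}

\begin{proof}
Let $K_f=\{c,f,a_1,a_2\}$ and $K_g=\{c,g,a_{k-1},a_k\}$ be the circuits of the link, and suppose a costar $F'$ avoids $f$. As $f\in D$, it has a colink $L$ on $F'$. The circuit $K_f$ avoids $F'$, so $L\subseteq K_f$ by Lemma~\ref{link}(ii). If $k=5$, then $a_2\notin L$, because of the triangle $\{a_2,a_3,a_4\}$. So, for either value of $k$, the circuit $K_g$ meets $L$ without containing it. Hence $g\in F'$.

Let $Y=F\cup\{c,f\}$ and $X=Y\cup F'$. Then $\lambda(Y)\le3$, $\sqcap(Y,F')\ge1$, and $\sqcap^*(Y,F')\ge\sqcap^*(L,F')=2$. So $X$ is $3$-separating. It contains the circuit $K_g$, which crosses $F'$, and a cocircuit of the colink that crosses $F$. By Lemmas~\ref{link}(iii), \ref{five}, and~\ref{small}, $|X|\ge11$. Thus $|F|=|F'|=5$ and $L=\{f,c,a_1\}$.

The circuit that Lemma~\ref{fans}(iii) gives for $F$ meets $L$ without containing it, so its fourth element is in $F'$. By orthogonality, $g$ is an end of $F'$. So the corresponding cocircuit for $F'$ meets $\{c,f,g\}$ without containing it, and its fourth element is in $F$. Hence $F\cup F'$ is $3$-separating. It has ten elements and spans $c$, a contradiction.
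\end{proof}

\begin{lemma}\label{disjoint}
Distinct stars are disjoint.
\end{lemma}

\begin{proof}
Suppose not. By Lemmas~\ref{lines} and~\ref{five}, all stars are triads, and there are stars $S_1=\{t,a_1,a_2\}$ and $S_2=\{t,b_1,b_2\}$ whose union $Z$ has five elements. We may assume $a_1,b_1\in C$. We have $\lambda(Z)\le3$, and $\lambda(Z)=2$ if $Z$ is dependent. As $S_2$ crosses $S_1$, we have $C\subseteq\cl(Z)$. By Lemma~\ref{span}, some cocircuit avoids $\cl(Z)$ and meets two triangles. So there is a $5$-element costar or there are two costars. By orthogonality, each circuit of a link of $a_1$ on $S_2$, or of $b_1$ on $S_1$, either contains $t$ or equals $Z-t$.

Suppose $F'=(d_1,\dots,d_5)$ is a costar, with cocircuit $\{d_1,d_3,d_5,z\}$. All triangles lie in $F'$, so $z\in C$ by Lemma~\ref{guts}(ii). Then $z\in\cl(Z)$, so $z\in Z$ by orthogonality, and we may assume $z\in\{t,a_1\}$. Take a link $\{a_1,f,g\}$ on $S_2$. Each of its circuits that contains $z$ meets $F'$. So either $f,g\in F'$ and $\sqcap(Z,F')\ge2$, or $Z$ is dependent and $\sqcap(Z,F')\ge1$. Since $\sqcap^*(Z,F')\ge1$, the set $Z\cup F'$ is $3$-separating. It contains a circuit crossing $F'$, so its coclosure contains $D$. This contradicts Lemma~\ref{small}.

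Thus there are at least two costars, and all are triangles. We claim that, for one of the two links above, some circuit $K$ of the link consists of $t$, two more elements of $Z$, and an element $e$ in no triad. Observe that if $X\supseteq Z$ is $3$-separating and $|X|\le7$, then no element of $\cl(X)-X$ is in a triad. Indeed, the other two elements of that triad would be in $C\subseteq X$, contrary to Lemma~\ref{guts}(i).

If $Z$ is dependent, then the claim follows with $X=Z$, since a link on $S_2$ is not contained in $Z$. If $Z$ is independent, then the links give circuits $K_{ij}=\{t,a_i,b_j,e_{ij}\}$ for $ij\in\{11,12,21\}$, with the $e_{ij}$ distinct and outside $Z$. We may assume that $e_{11}$ is in a triad $S$. As $K_{12}\cap K_{21}=\{t\}$, orthogonality gives $t\notin S$. By symmetry, $a_1\in S$, and then the third element of $S$ is in $K_{12}$. So $X=Z\cup\{e_{11},e_{12}\}$ is $3$-separating, and $e_{21}$ is in no triad. This proves the claim.

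By Lemma~\ref{incostar}, $e$ lies in every costar. So two costars meet, and the dual argument shows that every star contains $t$, and that $t$ forms a cocircuit with three elements of two costars. By orthogonality with $K$ and Lemma~\ref{lines}, the only triads are $S_1$ and $S_2$. If $Z$ were independent, then $e_{11}$ and $e_{12}$ would both lie in every costar, contrary to Lemma~\ref{lines}. So $Z$ is $3$-separating. Dually, there are just two costars, their union $Z'$ is $3$-separating, and $D\subseteq\cl^*(Z')$. As $\sqcap(Z,Z')\ge1$ and $\sqcap^*(Z,Z')\ge1$, the set $Z\cup Z'$ contradicts Lemma~\ref{small}.
\end{proof}

Let $P$ be the union of the stars, and let $W$ be the set of free elements. By Lemmas~\ref{five}, \ref{k3s}, and~\ref{disjoint}, $P$ is $3$-separating. If $|P|>5$, then the stars are triads $P_1,\dots,P_s$ and $M|P\cong M(K_{3,s})$, so no cocircuit meets $P$ in exactly one element. Moreover,
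\begin{equation}\label{freelink}
\parbox{0.85\textwidth}{if $\{w,f,g\}$ is a link of $w\in W\cap C$ on a star $F$, then $f$ and $g$ belong to $D$ and to every costar.}
\end{equation}
Indeed, a triad containing $f$ or $g$ avoids $w$, so it meets $F$, contrary to Lemma~\ref{disjoint}. Now Lemmas~\ref{link}(i) and~\ref{incostar} apply.

\subsection*{A star and a costar}

\begin{lemma}\label{both}
If there are both a star $F$ and a costar $F'$, then $M$ is a tri-paddle-copaddle, or one of $M$ and $M^*$ is a quasi-triad-paddle with a near-quad or co-augmented-fan petal.
\end{lemma}

\begin{proof}
Suppose first that $W=\emptyset$. If there are at least two stars and at least two costars, then $M$ is a tri-paddle-copaddle by Lemma~\ref{k3s}. Otherwise, by duality, we may assume $E=P\cup F'$, so $|P|\ge8$. If $|F'|=5$, then Lemma~\ref{fans}(iii) gives a cocircuit meeting $P$ in one element. If $|F'|=3$, then $P$ spans $M$, so $F'\subseteq\cl(P_1)$, contrary to Lemma~\ref{lines}.

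We may now assume, by duality, that there is some $w\in W\cap C$. By \eqref{freelink} and Lemma~\ref{disjoint}, $F'$ is the only costar, $\sqcap(F,F')\ge1$, and $w\in\cl(F\cup F')$. If $W$ meets $D$, then dually $\sqcap^*(F,F')\ge1$. But then $F\cup F'$ is $3$-separating, has at most ten elements, and spans $w$. So $W\subseteq C-D$.

Suppose $w'\in W-w$. The links of $w$ and $w'$ on $F$ each contain two ends of $F'$, so they meet. Hence $w'\in\cl(F\cup w)$, and $w'\in D$ by Lemma~\ref{guts}(iii), a contradiction. Thus $E=P\cup F'\cup w$ and $|P|\ge7$. By Lemma~\ref{k3s}, $M$ is a quasi-triad-paddle with petal $Q=F'\cup w$. By \eqref{freelink}, for each $i$, some triple consisting of $w$ and two ends of $F'$ is affixed to $P_i$.

If $|F'|=3$, then $w\notin\cl(F')$ and $\lambda(Q)=2$, so $w\in\cl^*(F')$. As $w$ is free, $Q$ is a cocircuit, and so is a near-quad petal. If $|F'|=5$, then the fourth element of the cocircuit in Lemma~\ref{fans}(iii) is not in $P$. So it is $w$, and $Q$ is a co-augmented-fan petal.
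\end{proof}

\subsection*{No costars}

\begin{lemma}\label{nocostar}
If there is a star $F$ but no costar, then $M$ is a triad-paddle, a hinged triad-paddle, or a quasi-triad-paddle with a quad petal.
\end{lemma}

\begin{proof}
There is at most one triangle, and it lies in $F$. So $C$ spans $M$, by Lemma~\ref{span}.

Suppose $W\cap C=\emptyset$. Then $P$ spans $M$, so $r(W)\le2$ and $|W|\le2$. Hence $s\ge4$, and $W\subseteq\cl(P_i)$ for each $i$. If $|W|=2$, then Lemma~\ref{pair} gives a $4$-element cocircuit that contains $W$ and crosses $P_1$. It meets every $P_i$, by Lemma~\ref{link}(iii), which is impossible. So $|W|\le1$, and $M$ is a triad-paddle or a hinged triad-paddle by Lemma~\ref{k3s}.

Now let $w\in W\cap C$ have a link $\{w,f,g\}$ on $F$, so that $f,g\in D$. Let $Q=\cl(F\cup w)-\cl(F)$. This is the parallel class of $w$ in $M/F$. It contains the link, and $r(Q)=\sqcap(F,Q)+1\le3$.

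We claim that a $4$-element cocircuit $K^*$ with at least two elements in $Q$ avoids $F$, and therefore contains $Q$. Otherwise $K^*$ crosses $F$, so
\[6\le r(M)=r(F\cup K^*)\le r(F)+2.\]
Then $|F|=5$, and $K^*$ meets $\cl(F)$ in exactly one element. But, by Lemma~\ref{fans}(iii), every element of $F$ is in a circuit inside $\cl(F)$. This proves the claim.

One of $w$ and $g$ is in a triad of $M\del f$. If not, then $w$ is contractible in $M\del f$ by Lemma~\ref{bixby}, and so $g$ is deletable in $M\del f$ by Lemma~\ref{guts}(iii). Hence, by the claim, there is a cocircuit $K^*=\{w,f,g,h\}$ that avoids $F$ and contains $Q$. By Lemma~\ref{quad}, $h\in C$. A link of $h$ on $F$ lies in $K^*$, so $h\in Q$. Thus $Q=K^*$ is a quad, and $Q\subseteq C$ by Lemma~\ref{quad}.

If $d\in D-Q$, then the circuit $Q$ meets a triad of $M\del d$, by Theorem~\ref{lemos}. It meets no triad of $M$, as $w$, $f$, and $g$ lie in none. So some $4$-element cocircuit contains $d$ and two elements of $Q$, contrary to the claim. Hence $D\subseteq Q$. By \eqref{freelink}, every element of $W\cap C$ has a link on $F$ that meets $Q$, and so lies in $Q$. Therefore $W=Q$ and $|P|\ge9$. By Lemma~\ref{k3s}, $M$ is a quasi-triad-paddle with petal $Q$. Each element of $Q$ has a link inside $Q$ on each $P_i$, so $Q$ is a quad petal.
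\end{proof}

\subsection*{Putting it together}

\begin{proof}[Proof of Theorem~\ref{oddthm}]
Up to duality, there is a star. Apply Lemma~\ref{both} or Lemma~\ref{nocostar}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose neither (i) nor (ii) holds. If $M$ has no triangle or triad, then it is a spike by Theorem~\ref{williams}, so (iv) holds. Otherwise, Theorem~\ref{eventhm} or Theorem~\ref{oddthm} applies. It remains to show that the outcomes are exclusive.

A matroid has no detachable pair if every two elements outside the triangles lie in a common $4$-element circuit, and every two elements outside the triads lie in a common $4$-element cocircuit. In (ii)--(viii), the required circuits and cocircuits are those in the definitions or follow from them by \eqref{elim}, once we note two facts. In a hinged triad-paddle, $x\in\cl(P_i)$ for all $i$, so $P_i\cup x$ is a circuit unless it is a fan. In an even-fan-paddle with a petal $\{w,x\}$, the calculation for \eqref{twofans} shows that $\{y_1,y_2,w\}$ is a triad. So (i) excludes the other outcomes.

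In a wheel or whirl, $E$ is the only maximal fan. This is not so in (iii)--(viii), where either a smaller maximal fan is specified or orthogonality shows that, up to duality, some petal meets no triangle. In those families, Lemma~\ref{fans}(ii), orthogonality, and $3$-connectivity show that each triangle or triad lies in one of the fans, triads, or triangles in the definition. The one exception is that an even-fan-spike or even-fan-paddle with three petals may have triangles or triads meeting all three.

It follows that (vi)--(viii) are the outcomes in which, up to duality, some star is disjoint from another maximal fan with a triad-end. Among them, only (vii) has two stars and two costars. Only (vi) has no $5$-element fan and, up to duality, at most one element outside the triads. Among (iii)--(v), only (v) has two even fans with exactly one common element.

Finally, an accordion has just one even fan $F$, so it has no tip and cotip. If it were an even-fan-spike, its petals would be $F$ and two pairs, both blue, and $|F|\ge10$. Its right-hand end $H$ would be a red pair, and the star $H\cup y$ would meet all three petals. Then $H$ would meet a blue pair in one element, contrary to orthogonality.
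\end{proof}

\end{document}
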